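# Uniform bounds for the Hopf cyclic cohomology of Lie group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Yao and Zhang proved that the Hopf cyclic cohomology of a proper cocompact Lie group action is finite dimensional. We bound its dimension explicitly in terms of the dimension of the manifold and the geometry of the orbit space. The bound is independent of the group, has optimal dependence on the dimension of the manifold, and needs no cocompactness in nonnegative curvature. For the trivial group it lowers the constant in Gromov's Betti number theorem from $\exp O(n^3)$ to $\exp O(n^2)$. We also give a finiteness criterion for actions that are neither proper nor cocompact.

## 1. Introduction

Manifolds and Lie groups are second countable, and actions are smooth. Coefficients are real unless stated otherwise.

### Previous results

To an action of a Lie group $G$ on a manifold $M$, Tang, Yao and Zhang attach a Hopf algebroid $\mathcal H(G,M)$. Let $\mathbb H^*(G,M)$ be the total cohomology of the double complex $C^\infty(G^p,\Omega^q(M))$ of smooth group cochains. For every action, [TYZ, §2] gives
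$$HC^k(\mathcal H(G,M))\cong\bigoplus_{j\ge0}\mathbb H^{k-2j}(G,M).\tag{1}$$
For proper actions, Crainic's vanishing theorem [Cr] gives
$$\mathbb H^k(G,M)\cong H^k(\Omega(M)^G).\tag{2}$$

The main theorem of [TYZ] says that these groups are finite dimensional when the action is proper and cocompact. Zhuang [Zh] uses a version twisted by powers of the modular character. These results rest on Hodge theory and give no bound on the dimension.

Bounds are available when $G$ is compact or discrete, because (2) is then governed by ordinary cohomology. Gromov [Gr] bounded the total Betti number of an $n$-manifold with $\sec\ge-\kappa^2$ and diameter $D$ in terms of $n$ and $\kappa D$. For $\kappa=0$ he conjectured the bound $2^n$. The best general constant known to me is Abresch's [Ab], of the form $\exp O(n^3)$. There are extensions, with constant coefficients, to Alexandrov spaces [Ko, LS, Ya] and their extremal subsets [Fu].

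### New results

We use the following hypothesis.

**(H)** The group $G$ acts properly by isometries on a complete connected Riemannian $n$-manifold $M$. The orbit space $X=M/G$ has dimension $m\ge1$, diameter $D\le\infty$, and curvature $\ge-\kappa^2$ in the sense of Alexandrov, where $\kappa\ge0$. Either $D<\infty$ or $\kappa=0$.

Thus $m$ is the cohomogeneity. The curvature condition holds whenever $\sec_M\ge-\kappa^2$ [BGP, §4]. With the convention that $\kappa D=0$ when $\kappa=0$, put
$$V=(1+\kappa D)\,e^{(m-1)\kappa D},\qquad \Lambda=2^{45m^2}\,V .$$

**Theorem A.** *Under (H), for every $k$,*
$$\dim H^k(\Omega(M)^G)\le\Lambda\binom nk,\qquad \dim HC^k(\mathcal H(G,M))\le \Lambda\,2^{n-1}.$$

This contains the finiteness theorem of [TYZ]. A proper cocompact action has an invariant metric, which is automatically complete and of bounded curvature. If $M$ is disconnected, treat its finitely many orbits of components separately. If $m=0$, then already $\dim\Omega^k(M)^G\le\binom nk$.

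The factor $\binom nk$ is optimal, as the action of $T^{n-m}$ on a flat $T^n$ shows. For $m=2$ the exponential rate in $\kappa D$ is also optimal, since there are hyperbolic surfaces of genus $g$ and diameter $(1+o(1))\log g$ [BCP]. I do not claim that $2^{45m^2}$ is optimal.

**Theorem B.**

(a) *Assume (H) with $G$ trivial. Then for every field $\mathbb F$,*
$$\sum_k b_k(M;\mathbb F)\le 2^{45n^2}(1+\kappa D)e^{(n-1)\kappa D}.$$

(b) *Assume (H) with $G$ compact and connected. Then*
$$\sum_k b_k(M;\mathbb R)\le 2^{(m+2)\Lambda/2}\cdot 2^{(n+b_1(M))/2}.$$
*In particular, Gromov's conjectured inequality $\sum_k b_k(M;\mathbb R)\le2^n$ holds if $\kappa=0$ and $n-b_1(M)\ge(m+2)2^{45m^2}$.*

Products of circles and $2$-spheres show that the factor $2^{(n+b_1)/2}$ is optimal.

The last theorem assumes neither properness nor cocompactness. Let $M_G=EG\times_GM$. The adjoint action of $\pi_0G$ makes the Lie algebra cohomology $H^q(\mathfrak g)$ a local system on $M_G$.

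**Theorem C.** *For every action of $G$ on $M$,*
$$\dim\mathbb H^k(G,M)\le\sum_{p+q=k}\dim H^p(M_G;H^q(\mathfrak g)).\tag{3}$$
*Fix $k_0\ge0$, and let (F) be the statement that $HC^k(\mathcal H(G,M))$ is finite dimensional for all $k\le k_0$.*

(a) *If $\pi_0G$ acts trivially on $H^*(\mathfrak g)$, then (F) holds if and only if $b_k(M_G)<\infty$ for all $k\le k_0$.*

(b) *If $G$ is connected, then (F) holds if and only if $b_k(M)<\infty$ for all $k\le k_0$.*

(c) *For any $G$, (F) holds if $M_G$ has a CW model with finite $k_0$-skeleton. It also holds if $B\pi_0G$ has such a model and $b_k(M)<\infty$ for all $k\le k_0$.*

### Method

We follow Gromov's scheme of contents, compression and critical points [Gr, Ch], with three changes.

1. We apply it to the Leray sheaves on $X$. This makes the constant depend on $m$ rather than $n$.
2. We use a different net for each Čech degree, and weight the content by degree. Weights also appear in [Ab].
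3. A Gram matrix estimate shows that there are only $O(m)$ critical scales, even when successive scales differ by a fixed factor.

The last two changes give the exponent $m^2$. Theorem C is of van Est type. For $M$ a point, a much finer form of the underlying comparison is proved in [Na].

## 2. Sheaves on the orbit space

A *coefficient functor* is a contravariant functor $\mathsf h$ from proper $G$-manifolds and smooth $G$-maps to vector spaces over a field, which takes the same value on smoothly $G$-homotopic maps. The main example is $\mathsf h(L)=H^q(\Omega(L)^G)$. It is homotopy invariant because the de Rham homotopy operator commutes with $G$.

Let $L$ be a proper $G$-manifold with quotient map $\pi$, and write $O_x=\pi^{-1}(x)$. Let $\mathcal F_L$ be the sheaf on $L/G$ associated with the presheaf $U\mapsto\mathsf h(\pi^{-1}U)$. By the slice theorem [Pa], each orbit has arbitrarily small invariant tubular neighbourhoods, and these retract equivariantly onto it. Hence
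$$(\mathcal F_L)_x=\mathsf h(O_x).$$
A smooth $G$-map $f:L\to L'$ induces a morphism $\bar f^{-1}\mathcal F_{L'}\to\mathcal F_L$. So $L\mapsto H^p(L/G;\mathcal F_L)$ is a contravariant functor, the sheaf version of Bredon cohomology.

**Lemma 2.1.** *This functor takes the same value on smoothly $G$-homotopic maps.*

*Proof.* The morphism $\mathrm{pr}^{-1}\mathcal F_L\to\mathcal F_{L\times\mathbb R}$ on $L/G\times\mathbb R$ is an isomorphism on stalks. By homotopy invariance of sheaf cohomology [Br, II.11], $\mathrm{pr}^*$ is therefore an isomorphism. The inclusions of $L$ at times $0$ and $1$ both induce its inverse. ∎

The main estimate, proved in §§3–4, is the following.

**Theorem 2.2.** *Assume (H). Let $\mathsf h$ be a coefficient functor with $\dim\mathsf h(O_x)\le\beta<\infty$ for all $x\in X$. Then*
$$\sum_p\dim H^p(X;\mathcal F_M)\le\Lambda\beta .$$

The terms with $p>m$ vanish, because $X$ is metrizable of covering dimension $m$.

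*Proof of Theorems A and B(a).* For any proper action, the sheaves $U\mapsto\Omega^q(\pi^{-1}U)^G$ are fine, since invariant partitions of unity exist. This gives a spectral sequence
$$E_2^{p,q}=H^p(M/G;\mathcal L^q)\Longrightarrow H^{p+q}(\Omega(M)^G),\tag{4}$$
where $\mathcal L^q$ is the sheaf associated with the coefficient functor $H^q(\Omega(\cdot)^G)$.

An invariant form on an orbit is determined by its value at one point, and orbits have dimension at most $n-m$. So Theorem 2.2 applies to $\mathcal L^q$ with $\beta=\binom{n-m}q$. Therefore
$$\dim H^k(\Omega(M)^G)\le\Lambda\sum_{p=0}^m\binom{n-m}{k-p}\le\Lambda\sum_{p=0}^m\binom mp\binom{n-m}{k-p}=\Lambda\binom nk .$$
The bound on $HC^k$ follows from (1) and (2).

For Theorem B(a), take $G$ trivial and $\mathsf h$ the constant functor $\mathbb F$. ∎

The same proof bounds $\dim H^k((\Omega(M)\otimes E)^G)$ by $\Lambda\binom nk\dim E$, for any finite-dimensional representation $E$ of $G$. This covers the twisted groups of [TYZ, §4] and [Zh].

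## 3. Critical points

In this section and the next, $G$ acts properly by isometries on a complete connected $M$, and $X$ has dimension $m\ge1$ and curvature $\ge-1$. The diameter is arbitrary. Closed balls of $X$ are compact, and $B(x,r)$ denotes an open ball. We fix $\mathsf h$ and $\beta$ as in Theorem 2.2 and abbreviate $H^p(U)=H^p(U;\mathcal F_M)$.

We use Toponogov's hinge comparison in $X$ and one further standard fact [BGP, §10; BBI, §10.6].

> For each $x\in X$ there is a map $\Phi_x$ from $X$ to hyperbolic $m$-space that does not decrease distances and preserves distances from $x$.

For $m=1$ the target is $\mathbb R$, and the fact is evident.

Call a set *$t$-separated* if its points are at mutual distance at least $t$. Put $v(r)=\int_0^r\sinh^{m-1}s\,ds$. Applying $\Phi_x$ and comparing volumes shows that a $t$-separated set $S$ in the closed $R$-ball about $x$ satisfies $|S|\le v(R+t/2)/v(t/2)$. Since $s\le\sinh s\le\frac65s$ on $[0,1]$,
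$$|S|\le\Big(\tfrac65\big(2R/t+1\big)\Big)^m\qquad\text{if }R+t/2\le1.\tag{5}$$
If $X$ has finite diameter $D$ and $t\le1$, then $v(D+t/2)\le(1+D)e^{(m-1)D}$. Using $m\le(3/2)^m$, we find that every $t$-separated $S\subset X$ satisfies
$$|S|\le(1+D)e^{(m-1)D}\,(3/t)^m.\tag{6}$$

Fix $z\in X$. For $u\in M\setminus O_z$, let $\Sigma(u)$ be the set of unit initial vectors of shortest geodesics from $u$ to $O_z$. Call $u$ *regular* if some $w\in T_uM$ satisfies $\langle w,e\rangle>0$ for all $e\in\Sigma(u)$. Otherwise call $u$ and $\pi(u)$ *critical for $z$*, and call $d(z,\pi(u))$ a *critical value of $z$*.

The union of the sets $\Sigma(u)$ is closed in the unit tangent bundle of $M\setminus O_z$. Hence regularity is an open condition, and the critical values form a closed subset of $(0,\infty)$.

The next lemma is an equivariant form of the Grove–Shiohama isotopy lemma [GS].

**Lemma 3.1.**

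(a) *For all small $r>0$, we have $H^0(B(z,r))=\mathsf h(O_z)$ and $H^p(B(z,r))=0$ for $p>0$.*

(b) *Let $0<a<b\le\infty$. If $z$ has no critical value in $[a,b]$, then restriction $H^p(B(z,b))\to H^p(B(z,a))$ is an isomorphism.*

*Proof.* (a) For small $r$, the set $\pi^{-1}B(z,r)$ is a tubular neighbourhood of $O_z$. Apply Lemma 2.1.

(b) Put $f=d(\cdot,O_z)$. Choose $0<a'<a$ such that $[a',b]$ contains no critical value. A partition of unity gives a smooth vector field $\xi$ on $M$ such that:

- $|\xi|\le1$, and $\xi=0$ where $f\le a'/2$;
- $\langle\xi(u),e\rangle\ge0$ for all $e\in\Sigma(u)$, with strict inequality when $a'\le f(u)\le b$.

These conditions are convex and $G$-invariant. Since the action is proper, we can average with a cut-off function and assume that $\xi$ is invariant. Its flow $\phi_s$ is complete and equivariant.

By the first variation inequality, $f$ is nonincreasing along the flow. For finite $b'\le b$, the set $\{a'\le f\le b'\}$ is compact modulo $G$, so on it $f$ decreases at a rate bounded away from zero. Using an invariant partition of unity, we can therefore choose a smooth invariant function $T\ge0$ on $\{f<b\}$ with $f(\phi_{T(u)}(u))<a$.

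The homotopy $\phi_{sT(u)}(u)$, $0\le s\le1$, preserves both $\{f<a\}$ and $\{f<b\}$. So the inclusion of the first set into the second is a smooth $G$-homotopy equivalence. Apply Lemma 2.1. ∎

**Lemma 3.2.** *Let $\ell_1,\dots,\ell_K$ be critical values of $z$ with $\ell_1\le1$ and $\ell_{i+1}\le\ell_i/4$. Then $K\le4m-1$.*

*Proof.* Let $q$ be critical for $z$, let $y\ne q$, and choose $u\in O_q$. Let $w$ be the initial vector of a shortest geodesic from $u$ to $O_y$. Criticality, applied to $-w$, gives a shortest geodesic from $u$ to $O_z$ that makes an angle at most $\pi/2$ with $w$. Both geodesics project to shortest paths in $X$. The angle does not increase, because $\pi$ is $1$-Lipschitz. Hinge comparison gives
$$\cosh d(z,y)\le\cosh d(z,q)\,\cosh d(q,y).\tag{7}$$

Choose critical points $q_i$ with $d(z,q_i)=\ell_i$. Let $v_i\in\mathbb R^m$ be the unit vector at $\Phi_z(z)$ pointing to $\Phi_z(q_i)$. For $i<j$, apply (7) with $q=q_j$ and $y=q_i$. Since $\Phi_z$ does not decrease distances,
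$$\cosh\ell_i\le\cosh\ell_j\,\big(\cosh\ell_i\cosh\ell_j-\sinh\ell_i\sinh\ell_j\,\langle v_i,v_j\rangle\big).$$
We have $\frac34s\le\tanh s\le s$ on $[0,1]$, so
$$\langle v_i,v_j\rangle\le\frac{\tanh\ell_j}{\tanh\ell_i}\le\frac43\,4^{-(j-i)}.$$

Write the Gram matrix of the $v_i$ as $\Gamma=\Gamma^+-\Gamma^-$, using entrywise positive and negative parts. The symmetric matrix $\Gamma^+$ has row sums at most $1+\frac43\cdot\frac23=\frac{17}9$, so its norm is at most $\frac{17}9$.

Let $\eta\in\mathbb R^K$ be a unit vector, and let $\bar\eta$ be its entrywise absolute value. Since $\Gamma$ is positive semidefinite, $\bar\eta^T\Gamma^-\bar\eta\le\bar\eta^T\Gamma^+\bar\eta$. Hence
$$\eta^T\Gamma\eta\le\bar\eta^T(\Gamma^++\Gamma^-)\bar\eta\le\tfrac{34}9 .$$
The rank of $\Gamma$ is at most $m$, so $K=\operatorname{tr}\Gamma\le\frac{34}9m<4m$. ∎

## 4. Proof of Theorem 2.2

For open sets $U\subset U'$, let $\rho_p(U,U')\in\mathbb N\cup\{\infty\}$ be the rank of $H^p(U')\to H^p(U)$. This rank does not increase when $U$ shrinks or $U'$ grows. Define the *weighted content*
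$$c(x,r)=\max_{0\le p\le m}2^{-9mp}\,\rho_p\big(B(x,r),B(x,5r)\big).$$

**Lemma 4.1.** *Let $Y\subset X$ be nonempty, open and bounded, and let $0<t\le1/6$. Let $Y'$ be an open set containing the open $32t$-neighbourhood of $Y$. Suppose that, for every $k\ge0$, each $16^{-k}t$-separated subset of $Y$ has at most $16^{mk}N$ points. Then there are $y\in Y$ and $0<s\le2t$ such that*
$$2^{-9mp}\rho_p(Y,Y')\le2N\,c(y,s)\qquad(0\le p\le m).$$

*Proof.* For $k\ge-1$, put $t_k=16^{-k}t$ and choose a maximal $t_k$-separated set $S_k\subset Y$. Let $W_k$ be the union of the balls $B(y,2t_k)$ with $y\in S_k$. Then $Y\subset W_k\subset Y'$. Let $c^*$ be the largest of the finitely many values $c(y,2t_k)$ with $0\le k\le m$ and $y\in S_k$. We prove the inequality with $c(y,s)=c^*$, and may assume $c^*<\infty$.

For a tuple $I=(y_0,\dots,y_j)$ in $S_k$, with repetitions allowed, put $U^k_I=\bigcap_lB(y_l,2t_k)$. For $k\ge0$, maximality of $S_{k-1}$ gives a map $\tau:S_k\to S_{k-1}$ with $d(y,\tau y)<16t_k$. If $U_I^k\neq\emptyset$, then $d(y_0,y_l)<4t_k$ for all $l$. Since $10+4+16<32$,
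$$U^k_I\subset B(y_0,2t_k)\subset B(y_0,10t_k)\subset U^{k-1}_{\tau I}.\tag{8}$$
In particular, $W_k\subset W_{k-1}$ and $\tau$ is a refinement map.

Consider the Mayer–Vietoris spectral sequences, formed with all ordered tuples:
$$E_1^{j,q}=\bigoplus_{I\in (S_k)^{j+1}}H^q(U^k_I)\Longrightarrow H^{j+q}(W_k).$$
They give filtrations $H^p(W_k)=F^0\supset\dots\supset F^{p+1}=0$, in which $\mathrm{gr}^j=F^j/F^{j+1}$ is a subquotient of $E_1^{j,p-j}$. The map $\tau$ induces a morphism of spectral sequences that is compatible with restriction from $W_{k-1}$ to $W_k$.

Fix $p\le m$. For $0\le k\le p$, let $\alpha_k$ be the rank of
$$\mathrm{gr}^kH^p(W_{k-1})\to\mathrm{gr}^kH^p(W_k).$$
It is at most the rank of the corresponding map on $E_1^{k,p-k}$.

By (5), a ball of radius $4t_k$ contains at most $16^m$ points of $S_k$. So at most $16^{mk}|S_k|\le2^{8mk}N$ tuples $I\in (S_k)^{k+1}$ have $U_I^k\ne\emptyset$. By (8), each such tuple contributes rank at most $2^{9m(p-k)}c^*$. Thus
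$$\alpha_k\le 2^{-mk}\,2^{9mp}Nc^*.$$

Let $A_k\subset H^p(W_{-1})$ be the subspace of classes whose restriction to $W_{k-1}$ lies in $F^k$. Then $A_0$ is the whole space. The map $A_k\to\mathrm{gr}^kH^p(W_k)$ has rank at most $\alpha_k$, and its kernel is contained in $A_{k+1}$. By induction, $A_{p+1}$ has codimension at most $\sum_k\alpha_k$. Classes in $A_{p+1}$ vanish on $W_p$, so
$$\rho_p(Y,Y')\le\rho_p(W_p,W_{-1})\le\sum_{k=0}^p\alpha_k\le2\cdot2^{9mp}Nc^*.\qquad∎$$

**Proposition 4.2.** *If $0<r\le1/3$, then $c(x,r)\le2^{9m(4m-1)}\beta$ for every $x\in X$.*

*Proof.* We construct a sequence $(x_i,r_i)$ starting from $(x,r)$, using two kinds of step.

*Free step.* Suppose some $y\in B(x_i,3r_i/2)$ has no critical value in $[r_i/4,3r_i]$. We have $B(x_i,r_i)\subset B(y,3r_i)\subset B(x_i,5r_i)$. By Lemma 3.1(b),
$$\begin{aligned}\rho_p\big(B(x_i,r_i),B(x_i,5r_i)\big)&\le\rho_p\big(B(y,3r_i),B(x_i,5r_i)\big)\\&=\rho_p\big(B(y,r_i/4),B(x_i,5r_i)\big)\\&\le\rho_p\big(B(y,r_i/4),B(y,5r_i/4)\big).\end{aligned}$$
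Put $(x_{i+1},r_{i+1})=(y,r_i/4)$. Then $c(x_i,r_i)\le c(x_{i+1},r_{i+1})$.

*Costly step.* Otherwise, every point of $B(x_i,3r_i/2)$ has a critical value in $[r_i/4,3r_i]$. Apply Lemma 4.1 with $Y=B(x_i,r_i)$, $Y'=B(x_i,5r_i)$ and $t=r_i/96$. By (5) we may take $N=2^{8m}$, because $\frac65(192\cdot16^k+1)\le256\cdot16^k$. We obtain $x_{i+1}\in B(x_i,r_i)$ and $r_{i+1}\le r_i/48$ with
$$c(x_i,r_i)\le2^{9m}c(x_{i+1},r_{i+1}).$$

In both cases $d(x_i,x_{i+1})\le3r_i/2$ and $r_{i+1}\le r_i/4$. So the $x_i$ converge to a point $z$, and $d(x_i,z)\le2r_i$ for all $i$.

If step $i$ is costly, then $d(x_i,z)\le r_i+2r_i/48<3r_i/2$. Hence $z$ has a critical value $\ell_i\in[r_i/4,3r_i]$, and $\ell_i\le1$. For a later costly step $j$,
$$\ell_j\le3r_j\le r_i/16\le\ell_i/4.$$
By Lemma 3.2 there are at most $4m-1$ costly steps.

Finally, $B(x_i,r_i)\subset B(z,3r_i)\subset B(x_i,5r_i)$. Lemma 3.1(a) therefore gives $c(x_i,r_i)\le\beta$ for large $i$. Multiplying the inequalities along the sequence proves the proposition. ∎

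*Proof of Theorem 2.2.* Suppose first that $\kappa>0$, and rescale so that $\kappa=1$. Apply Lemma 4.1 with $Y=Y'=X$ and $t=1/6$. By (6) we may take $N=18^mV$. Proposition 4.2 gives
$$\sum_{p=0}^m\dim H^p(X)\le2\cdot18^mV\,2^{9m(4m-1)}\beta\sum_{p=0}^m2^{9mp}\le\frac{4\cdot18^m}{2^{9m}}\,2^{45m^2}V\beta\le\Lambda\beta .$$

Now suppose that $\kappa=0$, and fix $x\in X$. Every rescaling of $X$ has curvature $\ge-1$. If $x$ had arbitrarily large critical values, we could choose $4m$ of them with successive ratios at least $4$ and rescale them into $(0,1]$. This contradicts Lemma 3.2.

So Lemma 3.1(b) gives an $R$ such that $H^p(X)\to H^p(B(x,R))$ is an isomorphism for all $p$. Rescale so that $R=1/3$. Then
$$\dim H^p(X)=\rho_p(B(x,R),X)\le2^{9mp}c(x,R)\le2^{9mp+9m(4m-1)}\beta .$$
The sum over $p\le m$ is at most $2^{45m^2}\beta$. ∎

## 5. Proof of Theorem B(b)

In this section $G$ is compact and connected, so invariant forms compute de Rham cohomology. The first lemma uses a degree count in the spirit of Friedlander and Halperin [FH].

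**Lemma 5.1.** *A homogeneous space $O=G/H$ satisfies $\dim H^*(O)\le2^{(\dim O+b_1(O))/2}$.*

*Proof.* Computing with invariant forms gives
$$H^1(O)=\{\lambda\in(\mathfrak g^*)^G:\lambda|_{\mathfrak h}=0\}.\tag{9}$$
This depends only on $\mathfrak h$, and $H^*(G/H)$ injects into $H^*(G/H^0)$. So we may assume that $H$ is connected.

Let $R=\mathbb C[x_1,\dots,x_s]$ be the ring of invariant polynomials on $\mathfrak h$, with $\deg x_i=e_i$. Let $f_1,\dots,f_t\in R$ be the restrictions of basic invariant polynomials on $\mathfrak g$, of degrees $a_1,\dots,a_t$. By Cartan's theorem [Ca], $H^*(O;\mathbb C)$ is the Koszul homology of $(f_1,\dots,f_t)$ over $R$. Moreover
$$\dim O=\sum_j(2a_j-1)-\sum_i(2e_i-1).$$

By (9), after linear changes of generators, $b_1(O)$ of the $f_j$ with $a_j=1$ are zero and the others are distinct variables $x_i$. Cancel the latter against those variables. This changes neither the Koszul homology nor the formula for $\dim O$. Now exactly $b_1(O)$ of the $a_j$ equal $1$. Order both lists of degrees decreasingly.

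Since $R/(f_1,\dots,f_t)$ is finite dimensional, the origin is the only common zero of the $f_l$. So for $j\le s$, at least $j$ of the $f_l$ are nonzero on the coordinate subspace of $x_1,\dots,x_j$. Each of these has degree at least $e_j$. Hence $t\ge s$, and $a_j\ge e_j$ for $j\le s$.

For $j=1,\dots,s$ in turn, choose a generic combination $g_j=f_j+\sum_{l>j}c_{jl}f_l$. The polynomials $f_j,\dots,f_t$ cannot all vanish on a positive-dimensional component of $\{g_1=\dots=g_{j-1}=0\}$. So each $g_j$ lowers the dimension of the zero set, and $g_1,\dots,g_s$ is a regular sequence.

Our Koszul homology is therefore that of the $t-s$ elements $f_{s+1},\dots,f_t$ over $R/(g_1,\dots,g_s)$. The substitution $x_i=z_i^{e_i}$ makes $\mathbb C[z_1,\dots,z_s]$ free of rank $\prod e_i$ over $R$, and $g_j$ has degree at most $a_j$ in $z$. Bézout's inequality gives
$$\dim H^*(O)\le2^{t-s}\prod_{j\le s}\frac{a_j}{e_j}\le2^{\,t-s+\sum_{j\le s}(a_j-e_j)}.$$
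Finally, $\sum_{j>s}(2a_j-1)+b_1(O)\ge2(t-s)$. So the last exponent is at most $(\dim O+b_1(O))/2$. ∎

**Lemma 5.2.** *Under (H), every orbit satisfies $b_1(O_x)\le b_1(M)+(m+1)\Lambda$.*

*Proof.* Use (9) to regard $Z_x=H^1(O_x)$ as a subspace of $(\mathfrak g^*)^G$. Let $Z$ be this subspace for a principal orbit. Every isotropy group contains a principal one, so $Z_x\subset Z$. It suffices to bound $\dim Z$.

We first show that $\dim Z/Z_x\le m$. Let $u\in O_x$, and let $\mathfrak l$ be the image of $\mathfrak g_u$ in the slice representation. The kernel of $\mathfrak g_u\to\mathfrak l$ lies in a principal isotropy algebra. So restriction embeds $Z/Z_x$ in the space of characters of $\mathfrak l$, which is dual to the centre of $\mathfrak l$.

The slice representation has cohomogeneity $m$. It has at most $m$ irreducible summands under $\mathfrak l$, because the norms of the components are independent invariants. By Schur's lemma, the centre acts on each summand through an algebra of dimension at most one. This proves the claim.

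For a $G$-manifold $L$, let $Z(L)\subset Z$ consist of the elements that vanish on all isotropy algebras of $L$. A $G$-map $L\to L'$ forces $Z(L')\subset Z(L)$. So $\mathsf h(L)=Z/Z(L)$ is a coefficient functor, and $\mathsf h(O_x)=Z/Z_x$. The map $\mathsf h(M)\to H^0(X;\mathcal F_M)$ is injective, since $Z(M)=\bigcap_xZ_x$. Theorem 2.2 gives
$$\dim Z/Z(M)\le m\Lambda .$$

Each $\lambda\in Z(M)$ defines a class in $H^1(O_x)$ for every $x$. These classes are compatible with all $G$-maps between orbits, in particular with those given by tubular retractions. So they form a section of $\mathcal L^1$, and $Z(M)$ embeds in $H^0(X;\mathcal L^1)$. The spectral sequence (4) gives an exact sequence
$$H^1(M)\to H^0(X;\mathcal L^1)\to H^2(X;\mathcal L^0).$$
The last term has dimension at most $\Lambda$ by Theorem 2.2. Hence $\dim Z(M)\le b_1(M)+\Lambda$. ∎

*Proof of Theorem B(b).* Apply Theorem 2.2 to total de Rham cohomology. By the two lemmas we may take $\beta=2^{(n+b_1(M)+(m+1)\Lambda)/2}$. By (4), $\sum_kb_k(M)\le\Lambda\beta$. Since $\Lambda\le2^{\Lambda/2}$, the result follows. ∎

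## 6. Proof of Theorem C

Fix $k_0$. There is a $(k_0+1)$-connected manifold $P$ on which $G$ acts freely and properly. To construct it, take a high skeleton of a countable CW model of $BG$, replace it by a homotopy equivalent open subset of a Euclidean space, and smooth the pull-back of the universal bundle.

**Step 1: the map $\mathbb H^k(G,M)\to\mathbb H^k(G,M\times P)$ is an isomorphism for $k\le k_0$.**

Fix $p$ and put $K_0=C^\infty(G^p,\Omega^\bullet(M))$. For open $U\subset P$, put $K(U)=C^\infty(G^p,\Omega^\bullet(M\times U))$. With the de Rham differential, $K$ is a complex of fine sheaves on $P$.

When $U$ is a coordinate ball, the Poincaré homotopy operator shows that pull-back $K_0\to K(U)$ is a quasi-isomorphism. So there is a spectral sequence with constant coefficients
$$H^a(P;H^b(K_0))\Longrightarrow H^{a+b}(K(P)).$$
Its terms with $1\le a\le k_0+1$ vanish. Thus $K_0\to K(P)$ induces isomorphisms in degrees at most $k_0+1$, and its cone is acyclic in degrees at most $k_0$. This holds for every $p\ge0$, so the cone of the map of total complexes is also acyclic in these degrees. Step 1 follows.

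**Step 2: the spectral sequence.**

The action on $M\times P$ is free and proper, so (2) and (4) apply to it. Put $B=(M\times P)/G$. Over a coordinate ball $U\subset B$, invariant forms on $G\times U$ have cohomology $H^*(\mathfrak g)$. Changes of trivialization act through the adjoint action of $\pi_0G$. So $\mathcal L^q$ is the local system $H^q(\mathfrak g)$.

The map $B\simeq(M\times P)_G\to M_G$ has fibre $P$. We therefore obtain a first-quadrant spectral sequence with
$$E_2^{p,q}=H^p(M_G;H^q(\mathfrak g))\qquad(p\le k_0),$$
whose abutment in degrees $k\le k_0$ is $\mathbb H^k(G,M)$. Since $k_0$ is arbitrary, this proves (3).

**Step 3: the finiteness statements.** By (1), condition (F) is equivalent to $\dim\mathbb H^k(G,M)<\infty$ for all $k\le k_0$.

(a) Here $E_2^{p,q}=H^p(M_G)\otimes H^q(\mathfrak g)$ for $p\le k_0$, and sufficiency follows from (3). Conversely, suppose that $k\le k_0$ is the least degree with $b_k(M_G)=\infty$. No differential leaves $E_r^{k,0}$, and the finitely many that enter it have finite-dimensional sources. So $E_\infty^{k,0}$ is infinite dimensional, and (F) fails.

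(b) For connected $G$, the space $BG$ is simply connected with finite Betti numbers. Consider the Serre spectral sequence $H^a(BG)\otimes H^b(M)\Rightarrow H^{a+b}(M_G)$. If the Betti numbers of $M$ are finite through degree $k_0$, so are those of $M_G$. If $k$ is the least degree with $b_k(M)=\infty$, the differentials leaving $E_r^{0,k}$ have finite-dimensional targets, so $b_k(M_G)=\infty$. Now apply (a).

(c) If $M_G$ has finite $k_0$-skeleton, cellular cochains show that the right side of (3) is finite for $k\le k_0$. For the second assertion, let $G^0$ be the identity component, and use the spectral sequence
$$H^a\big(\pi_0G;\,H^b(M_{G^0})\otimes H^q(\mathfrak g)\big)\Longrightarrow H^{a+b}(M_G;H^q(\mathfrak g)).$$
By the proof of (b), the coefficients are finite dimensional for $b\le k_0$. So the terms with $a+b\le k_0$ are finite dimensional, and (3) applies. ∎
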